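# Exact Laws for Interband Dephasing near Filling Factor Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Coulomb Hamiltonian projected on the lowest Landau level, we determine how long interband coherence survives in a modulation-doped quantum well as the filling factor $\nu$ approaches 2. No factorization or single-mode approximation is made. We prove that, at any temperature, the polarization and the four-wave-mixing signal persist for times of order $(2-\nu)^{-3/2}$. At nonzero temperature this exponent is exact for the polarization. At high magnetic field we also obtain both signals as explicit, universal and non-exponential functions of time.

PACS 78.47.+p, 73.43.Lp, 42.50.Md

A partly filled Landau level has no kinetic energy, so the scattering of a photoexcited electron-hole pair by its carriers has no obvious small parameter. If conduction and valence states interact identically, a hidden symmetry forbids dephasing within the lowest Landau level (LLL) [1]. Real quantum wells break this symmetry. Using four-wave mixing (FWM), Fromer *et al.* [2] found that the dephasing time $T_2$ peaks sharply at even filling factors, and that the decay stops being exponential at high field. They explained this qualitatively with a memory kernel proportional to the number of empty states, $(2-\nu)/\nu$, built from a Markovian background and from scattering by magnetorotons [3]. Later theories concentrated on inter-Landau-level magnetoplasmons and closed the equations of motion on a few basis states [4]. Line shapes have been calculated for the ferromagnet at $\nu=1$ [5] and for electrons on helium, where the fluctuating field of the liquid causes the broadening [6]. We know of no controlled solution for the FWM signal of a partly filled level.

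Here we obtain one for $\nu\to2$, the most prominent peak of $T_2$. We show that Coulomb dephasing within the LLL cannot be proportional to the number of empty states, and we find the law that holds instead. The results are stated first and derived afterwards.

We use units $\hbar=l=e^2/\epsilon l=1$, where $l$ is the magnetic length, and count holes relative to the filled state $\nu=2$. There are $N$ holes on a torus of side $L$, with density $a^{-2}=(2-\nu)/2\pi$. Each carries a label $\gamma$: $c$ for the conduction level coupled to the light, $c'$ for the other spin, and $v$ for the valence level. Absorption turns $c$ into $v$, and we write $\sigma_i=|c\rangle\langle v|_i$. In the frame rotating at the frequency of an isolated hole,

$$H=\Pi\sum_{i<j}V_{\gamma_i\gamma_j}(\mathbf r_i-\mathbf r_j)\,\Pi ,\tag{1}$$

where $\Pi$ projects on the LLL. Disorder, phonons, Landau level mixing and photon momenta are omitted. We take

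$$V_{\gamma\gamma'}(r)=\frac1d\,U_{\gamma\gamma'}\Big(\frac rd\Big),\qquad U_{\gamma\gamma'}(\rho)=\frac1\rho+\frac{\kappa_\gamma+\kappa_{\gamma'}}{\rho^3}+O(\rho^{-5}).\tag{2}$$

Here $d\ge1$ measures the well width. The fixed functions $U$ are smooth and positive and do not distinguish $c$ from $c'$, and their expansion at large $\rho$ may be differentiated twice. The electron-hole asymmetry is $K=(\kappa_v-\kappa_c)d^2$. A symmetric well has such a tail, with $K=(\delta_c^2-\delta_v^2)/2l^2$, where $\delta_{c,v}^2$ are the variances of the subband densities. Raising the field in a given well increases $K\propto B$.

Let $W_b(r)=(r^2+b^2)^{-1/2}$. On the torus, $W_d$ is replaced by its Fourier series without the $q=0$ term, which accounts for the background, and $V-W_d$ is summed over images. We always take $L\to\infty$ first, as an upper limit where necessary.

The initial state is the Gibbs state at temperature $T$, with a fixed nonzero fraction of $c$ holes and no $v$ holes. Two instantaneous pulses, separated by $\Delta t$, have phases $\phi_{1,2}$ and fixed areas $0<\theta_1<\pi$ and $0<\theta_2\le\pi$. The polarization $P(t)$ is $\langle\sum_i\sigma_i\rangle$ a time $t$ after a single pulse. The FWM signal $S(t,\Delta t)$ is the part of $\langle\sum_i\sigma_i\rangle$ proportional to $e^{i(2\phi_2-\phi_1)}$, a time $t$ after the second pulse. Both are normalized to the constant values they take when $V$ is independent of the labels. We prove three statements.

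**(I)** For every $T\ge0$ and $1\le\nu<2$,

$$|P(t)-1|\le C(2-\nu)^{1/2}(1+t)^{1/3},\qquad |S(t,\Delta t)-1|\le C(2-\nu)^{1/2}(1+t+\Delta t)^{1/3},\tag{3}$$

with $C$ independent of $\nu$, $T$ and the times. Coherence therefore lasts at least a time of order $a^3\propto(2-\nu)^{-3/2}$.

**(II)** For every $T>0$ and $K\ne0$ there are $\tau_0,\delta>0$ such that $|P(\tau_0a^3)|\le1-\delta$ for all $\nu$ close enough to 2. The exponent $3/2$ is therefore exact.

**(III)** Let $\mathbb E$ denote the average over Poisson points $\mathbf y_j$ of unit density in the plane, and define

$$h=\sum_j y_j^{-3},\qquad Z=\sum_{j<k}\zeta(\mathbf y_j,\mathbf y_k),\tag{4}$$

$$\zeta(\mathbf y,\mathbf y')=3\,(\mathbf y\wedge\mathbf y')\left[\frac{y'^{-3}-|\mathbf y-\mathbf y'|^{-3}}{y^5}-\frac{y^{-3}-|\mathbf y-\mathbf y'|^{-3}}{y'^5}\right].\tag{5}$$

For $T>0$, let $\nu\to2$ and then $K\to+\infty$ by increasing $d$. Then, for all pulse areas,

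$$P(t)\to\exp\!\Big[-\tfrac12\Gamma(\tfrac13)\,(2-\nu)\,(iKt)^{2/3}\Big],\tag{6}$$

$$S(t,\Delta t)\to\mathbb E\big[e^{-iuh}\cos zZ\big],\qquad u=\frac{K(t-\Delta t)}{a^3},\quad z=\frac{K\Delta t^2}{a^6}.\tag{7}$$

The convergence is uniform for bounded $Kt/a^3$ in Eq. (6), and for bounded $u$ and $z$ in Eq. (7). Negative $K$ gives the complex conjugates. The echo amplitude $\Phi(z)=\mathbb E\cos zZ$ tends to zero as $z\to\infty$, and as $z\to0$

$$1-\Phi(z)\sim\tfrac12\pi^{3/2}\big(\tfrac92\big)^{2/3}\Gamma(\tfrac56)\;z^{2/3}\ln\frac1z .\tag{8}$$

The echo thus starts to decay as $\Delta t^{4/3}\ln(1/\Delta t)$. Define $T_2$ as the first delay at which $|S(\Delta t,\Delta t)|$ falls to $1/e$. For all large $K$, and $\nu$ close enough to 2, it follows that

$$c_1\le T_2\,K^{1/2}(2-\nu)^{3/2}\le c_2 ,\tag{9}$$

with universal positive constants $c_{1,2}$.

The derivation begins with energy conservation, which limits the clustering of holes even far from equilibrium. Below, $\lesssim$ hides constants independent of $L$, $\nu$, $T$ and $d$. Distances are measured on the torus, and terms that vanish as $L\to\infty$ are dropped. Put

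$$k_b(r)=\frac{b^3}{(r+d)(r+b)^2},\qquad R_b=\frac1N\Big\langle\sum_{i\ne j}k_b(r_{ij})\Big\rangle,\qquad J=\frac1N\Big\langle\sum_{i\ne j}\frac{d^2}{(r_{ij}+d)^3}\Big\rangle .\tag{10}$$

By Eq. (2) there is a constant $b_0$ such that $V-W_b\gtrsim k_b/b$ whenever $b\ge b_0d$. We assume $a\ge b_0d$, since otherwise Eq. (3) is trivial.

The Fourier transform $2\pi e^{-qb}/q$ of $W_b$ is positive. Following Onsager [7], the periodic zero-mean version of $W_b$, summed over pairs, is therefore at least $-N/2b$. Since $\int(W_d-W_b)\,d^2r\le2\pi b$, every state obeys

$$\frac1N\Big\langle\sum_{i<j}(V-W_b)(r_{ij})\Big\rangle\le\frac{\langle H\rangle}N+\frac{\pi b}{a^2}+\frac1{2b}.\tag{11}$$

At $T=\infty$ the energy per hole is $O(d/a^2)$, and in any Gibbs state it is no larger. A pulse leaves the distribution of positions unchanged, so it changes $\langle H\rangle/N$ by at most a constant times $J\lesssim R_a/a$. Applying Eq. (11) with $b=a$, before and after each pulse, gives $R_a\lesssim1$ at all times. Because $k_b\le(b/a)k_a$ for $b\le a$,

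$$R_b\lesssim b/a,\qquad J\lesssim1/a\qquad(b_0d\le b\le a).\tag{12}$$

Next we follow the surroundings of one hole $i$. Let $\mathbf y_j=(\mathbf r_j-\mathbf r_i)/b$. Define $h$ as in Eq. (4), cut off smoothly at distances of order $L$, and let $h_n=\sum_jf_n(\mathbf y_j)$ with $f_n$ smooth and compactly supported. We call $A=F(h,h_1,\dots,h_p)$ *admissible* if $F$ is smooth and vanishes for large $h$. Since $|h_n|\lesssim h$, only a compact part of $F$ matters, and $\|F\|_k$ denotes its $C^k$ norm there. Constants may now depend on the $f_n$ and on the range of $h$. With $s$ the time since the first pulse, put $\mu_s(A)=N^{-1}\sum_i\langle A_i\rangle$.

A pulse commutes with $A_i$. It maps $\sigma$ to $\cos^2(\theta/2)\,\sigma+e^{2i\phi}\sin^2(\theta/2)\,\sigma^\dagger$, plus a multiple of the population difference. Between the pulses, the correlations of $A_i$ with these three operators are proportional to $e^{i\phi_1}$, $e^{-i\phi_1}$ and $1$. Only $\sigma^\dagger$ therefore feeds the FWM signal.

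Accordingly, let $m_s(A)$ be the normalized $\langle\sum_i\sigma_i^\dagger A_i\rangle$ before the second pulse, and the normalized $e^{i(2\phi_2-\phi_1)}$ part of $\langle\sum_i\sigma_iA_i\rangle$ after it. Set $\varsigma=-1$ before that pulse and $\varsigma=+1$ after. Then $m_s$ is continuous in $s$, starts from the equilibrium average around a $c$ hole, and ends with $m_s(1)=S$. Also $|m_s(A)|\lesssim\mu_s(|A|)$, where expectations in all bounds are averaged over the phases. For $P$ we use $\sigma$ and $\varsigma=+1$ throughout.

The central estimate is that, for admissible $A$,

$$\Big|\,b^3\frac{d\,m_s(A)}{ds}-m_s\big(\mathcal LA-i\varsigma KhA\big)\Big|\le C\|F\|_1\,bJ+C_{F,d}\,\frac{R_b}{b^2},\tag{13}$$

with $C$ independent of $d$. The same holds for $\mu_s$ without the term in $K$. Here $\mathcal L$ generates the classical drift of the guiding centers,

$$\mathcal L=\sum_j\Big\{2\mathbf w(\mathbf y_j)+\sum_{k\ne j}\big[\mathbf w(\mathbf y_j-\mathbf y_k)+\mathbf w(\mathbf y_k)\big]\Big\}\cdot\frac{\partial}{\partial\mathbf y_j},\qquad \mathbf w(\mathbf y)=\frac{(-y_2,\,y_1)}{(y^2+d^2/b^2)^{3/2}},\tag{14}$$

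with $\mathbf w$ periodized as $\nabla W_d$ is.

To prove Eq. (13), let $\mathcal B=\sigma_iA_i$ and $Q=1-\Pi$, and let $V$ be the potential of one pair $(j,k)$ at distance $r$. This pair contributes

$$i\langle[V,\mathcal B]\rangle+i\langle\mathcal BQV-VQ\mathcal B\rangle$$

to $d\langle\mathcal B\rangle/ds$. The commutator is nonzero only if the pair contains $i$. By Eq. (2) it produces the term in $Kh$, whose sign is reversed for $\sigma^\dagger$.

Let $\alpha$ be the cyclotron lowering operator of the relative coordinate. The potential commutes with the lowering operator of the center of mass. Hence $Q=\alpha^\dagger(1+\alpha^\dagger\alpha)^{-1}\alpha$ on $V\Psi$, for any LLL state $\Psi$. Moreover,

$$(1+\alpha^\dagger\alpha)^{-1}=1-\alpha^\dagger X\alpha,\qquad X=(2+\alpha^\dagger\alpha)^{-1}.$$

For a function $f$ we have $[\alpha,f]=Df$, where $D=-\frac i2(\nabla_x-i\nabla_y)$ and $\nabla=\nabla_j-\nabla_k$. Using $\alpha\Psi=0$, we obtain the exact identity

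$$\langle\mathcal BQV\rangle=\langle(\bar D\mathcal B)(DV)\rangle-\langle(\bar D^2\mathcal B)\,X\,(D^2V)\rangle ,\tag{15}$$

a form of the product rule for Toeplitz operators [8]. When $V$ is replaced by $W_d$, the first term and its counterpart from $VQ\mathcal B$ combine into Eq. (14).

The second term is localized by a Combes-Thomas argument [9]. For a positive weight $\omega$ with $|D\ln\omega|\le1$,

$$\mathrm{Re}\,\langle\varphi|\omega\alpha^\dagger\alpha\,\omega^{-1}|\varphi\rangle=\|\alpha\varphi\|^2-\|\varphi D\ln\omega\|^2\ge-\|\varphi\|^2 ,$$

so $\|\omega X\omega^{-1}\|\le1$. Suppose that $|\bar D^2\mathcal B|\le\mathcal M_1$ and $|D^2V|\le\mathcal M_2$, with majorants of small logarithmic derivative. The choice $\omega=(\mathcal M_1/\mathcal M_2)^{1/2}$ then bounds the second term by $\langle\mathcal M_1\mathcal M_2\rangle$. We take $\mathcal M_2\propto(r+d)^{-3}$.

Let $g_j=(1+y_j)^{-3}$, $G=(1+\sum_jg_j)^{-1}$ and $\varrho=(r+d)/(r+b)$. If the pair does not contain $i$, then $A$ is symmetric in $j$ and $k$, and the chain rule gives

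$$|\nabla A|\lesssim b^{-1}G(g_j+g_k)\|F\|_1\varrho,\qquad \mathcal M_1\propto b^{-2}G(g_j+g_k)\big(\|F\|_1+\|F\|_2\varrho^2\big).\tag{16}$$

Replacing $d$ by a fixed multiple of itself in the majorants, and enlarging $b_0$, makes their logarithmic derivatives small enough. The replacement of $V$ by $W_d$ costs at most a constant times $|\nabla A|\,d^2(r+d)^{-4}$.

To sum over $i$, divide the torus into squares of side $b$. Since $G\lesssim1/n$ for a hole in a square containing $n$ holes,

$$\sum_iG\,g_j\lesssim1\qquad\text{for each fixed }j.\tag{17}$$

These pairs therefore give the right side of Eq. (13), because $b\varrho^2(r+d)^{-3}=k_b/b^2$.

If the pair contains $i$, then $A$ vanishes unless $r\gtrsim b$, and we may take $\mathcal M_1=C_Fb^{-2}\varrho^2$. Three errors arise: the second term of Eq. (15), the replacement of $V$ by $W_d$, and the $O(r^{-5})$ part of the commutator. Each is at most $C_{F,d}\,k_b/b^5$. This proves Eq. (13).

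We also need the size of $\mathcal LA$. In $\mathcal Lh_n$, the term $2\mathbf w(\mathbf y_j)$ contributes $O(g_j)$ on the support of $A$; in $\mathcal Lh$ it contributes nothing. The rest is a sum over pairs of

$$\zeta_f=[\nabla f(\mathbf y)-\nabla f(\mathbf y')]\cdot\mathbf w(\mathbf y-\mathbf y')+\nabla f(\mathbf y)\cdot\mathbf w(\mathbf y')+\nabla f(\mathbf y')\cdot\mathbf w(\mathbf y).$$

For $f=y^{-3}$ and $d/b\to0$, this is Eq. (5). Take $y\le y'$. If $y'>2y$, use $|\mathbf w(\mathbf y-\mathbf y')+\mathbf w(\mathbf y')|\lesssim y/y'^3$. Otherwise use $|\nabla f(\mathbf y)-\nabla f(\mathbf y')|\lesssim|\mathbf y-\mathbf y'|/y^5$, as in Delort's symmetrization for vortices [10]. The result is

$$|\zeta_f|\lesssim\frac1{y^3y'^3}+\frac{\mathbb 1(y'\le2y)}{y^5\,(|\mathbf y-\mathbf y'|+d/b)} .\tag{18}$$

On the support of $A$, the sum $\sum_jg_j$ is bounded and the last term is $\lesssim g_jk_b(r_{jk})$. Using $g_j\lesssim k_b(r_{ij})$ and Eq. (17), we find

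$$\mu_s(|\mathcal LA|)\lesssim\|F\|_1R_b .\tag{19}$$

Statement (I) now follows. Let $\chi$ be smooth, equal to 1 below 1 and to 0 above 2, and take $A=\chi(h)$. Both $\mu_s(1-A)$ and $\mu_s(hA)$ are $\lesssim R_b$. Equations (12), (13) and (19) then give

$$|m_s(1)-1|\le C_d\,\frac ba\Big(1+\frac s{b^3}\Big).$$

The choice $b=b_0d(1+s)^{1/3}$ yields Eq. (3). If this $b$ exceeds $a$, Eq. (3) holds because $m_s(1)$ is bounded.

From here on we set $b=a$ and $\tau=s/a^3$. Two bounds hold at all times as $\nu\to2$. First, Eq. (12) at the length $M^{-1/3}a$ gives $\mu_s(1-\chi(h/M))\lesssim M^{-1/3}$. Second, $R_a\lesssim1$ bounds the sum of the squared occupations of the squares by a constant times $N$. Holes with $y_j>\Lambda$ therefore contribute $O(1/\Lambda)$ to the mean of $h$.

For $T>0$ the initial positions become Poisson distributed as $\nu\to2$. By the Gibbs variational principle and Eq. (11), the entropy of the initial state relative to the $T=\infty$ state is $O(N/aT)$. Measuring the positions cannot increase it. At $T=\infty$ the position density of each spin is a normalized determinant. Hadamard's inequality bounds it by $e^{O(N/a^2)}$ times the uniform density. The relative entropy per hole, with respect to independent uniform points, thus tends to zero.

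For independent points, the average over holes of a bounded local function differs from its Poisson value by more than a fixed amount with probability at most $e^{-cN}$ [11]. The same is true of the average over holes of one label. The entropy inequality, $\mathrm{Prob}\le(S_{\rm rel}+\ln2)/cN$, makes such a deviation improbable in the Gibbs state too. With the bound on distant holes, we conclude that $\mu_0(A)$ and $m_0(A)$ tend to $\mathbb EA$ for every admissible $A$.

We must still exclude that the pulses drive energy into rare, very tight pairs. Restrict the time to $\tau\le\bar\tau$. Call a quantity *negligible* if it vanishes when $L\to\infty$, then $\nu\to2$, and then $\bar\tau\to0$, uniformly in $\tau$, the delay and the phases. The width $d$ may change with $\bar\tau$. By Eqs. (12), (13) and (19), $\mu_s(A)-\mathbb EA$ is negligible.

Let $R^\eta$ be the part of $R_a$ that comes from $r_{ij}<\eta a$. Put $b=\Lambda a$ in Eq. (11) and multiply by $a$. The close pairs contribute at least a constant times $R^\eta$ to the left side. The summand is positive, so the contribution of the other pairs can be bounded below by admissible functions. Up to a negligible amount, it is at least

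$$\frac12\int_{y>\eta}\Big[\frac1y-\frac1{\sqrt{y^2+\Lambda^2}}\Big]d^2y\ \ge\ \pi\Lambda-\pi\eta .$$

The term $\pi\Lambda$ cancels against the right side of Eq. (11). Provided that $a\langle H\rangle/N$ is bounded above by a negligible quantity, we may let $\Lambda\to\infty$ and obtain

$$R^\eta\lesssim\eta+\text{negligible},\qquad aJ\ \text{ is negligible}.\tag{20}$$

The second claim follows from $aJ\lesssim R^\eta+(d/\eta a)^2$. The proviso holds in equilibrium. Each pulse changes $a\langle H\rangle/N$ by $O(aJ)$, so Eq. (20) extends past the first pulse and then past the second.

As a consequence, for any $M$ and $\varepsilon>0$ there is a polynomial $Y$ in finitely many $h_n$ such that

$$\mu_s\big(\mathbb 1_{h\le2M}|\mathcal Lh-Y|\big)\le\varepsilon+\text{negligible},\qquad \mathbb E\big(\mathbb 1_{h\le2M}|Z-Y|\big)\le\varepsilon .\tag{21}$$

Indeed, by Eqs. (17) and (18), pairs with $y'>\Lambda$ contribute $O(1/\Lambda)$, and pairs with $|\mathbf y-\mathbf y'|<\eta$ contribute $O(R^\eta)$. The remaining pairs are bounded in number and lie in a compact set where $\zeta$ is continuous. There $\zeta$ is uniformly approximated by sums of products $f_n(\mathbf y)f_{n'}(\mathbf y')$. The same estimates hold for Poisson points, and they show that $Z$ converges absolutely with probability one.

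To prove (II), fix $d$ and take $A_n=\chi_n(h)$ for $n=1,2$. Here $0\le\chi_n\le1$ are smooth bumps supported in disjoint bounded intervals of $(0,\infty)$. By Eq. (13), $m_s(A)-\mathbb EA$ is negligible for admissible $A$. Equation (21) extends this to $\mathcal LA_n$, whose limiting mean $\mathbb E[\chi_n'(h)Z]$ vanishes because $Z$ is odd under reflection. Equations (13) and (20) therefore give

$$m_s(A_n)=m_0(A_n)-iK\tau\,\mathbb E[hA_n]+\tau\times\text{negligible}.$$

The phases of $m_s(A_1)$ and $m_s(A_2)$ thus separate linearly in $\tau$. The numbers of $c$ and $v$ holes are conserved, so the Cauchy-Schwarz inequality gives

$$|m_s(A_1)|+|m_s(A_2)|+|m_s(1-A_1-A_2)|\le1 .$$

Hence $1-|P|\ge|m_s(A_1)|+|m_s(A_2)|-|m_s(A_1)+m_s(A_2)|$. For a small fixed $\tau$ and $\nu$ near 2, this is at least a positive constant times $K^2\tau^2$, which proves (II).

To prove Eq. (6), let $\tau_*=t/a^3$ and use the time-dependent function

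$$A_\tau=\chi(h/M)\,e^{-iK(\tau_*-\tau)h}.$$

Its time derivative cancels the term in $Kh$ in Eq. (13). For bounded $K\tau_*$, the remaining terms change $m_s(A_\tau)$ by $O(1/K)$. Letting $K\to\infty$ and then $M\to\infty$ gives $P-m_0(e^{-iK\tau_*h})\to0$. This step uses only Eq. (12), so it also holds for a strongly correlated ground state. For $T>0$ we insert the Poisson average

$$\mathbb E\,e^{-i\lambda h}=\exp\Big[-\int(1-e^{-i\lambda/y^3})\,d^2y\Big]=\exp\big[-\pi\Gamma(\tfrac13)(i\lambda)^{2/3}\big],$$

with $\lambda=K\tau_*$, and obtain Eq. (6).

For the echo, let $\tau_*=(t+\Delta t)/a^3$, which is $O(K^{-1/2})$. Define

$$p_1(\tau)=\int_\tau^{\tau_*}\varsigma\,d\tau',\qquad p_2(\tau)=\int_\tau^{\tau_*}p_1\,d\tau',\qquad A_\tau=\chi(h/M)\,e^{-iK(p_1h+p_2Y)},$$

with $Y$ from Eq. (21). Direct differentiation gives

$$(\partial_\tau+\mathcal L-i\varsigma Kh)A_\tau=-iK\big[p_1(\mathcal Lh-Y)+p_2\mathcal LY\big]A_\tau+e^{-iK(p_1h+p_2Y)}\mathcal L\chi .\tag{22}$$

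Here $Kp_1=O(K^{1/2})$ and $Kp_2=O(1)$. We apply $m_s$ and integrate up to $\tau_*$. By Eq. (21), the term in $\mathcal Lh-Y$ gives $O(\varepsilon)$ plus a negligible amount. By Eq. (19), the other two terms give $O(K^{-1/2})$. Since $\|F\|_1=O(K^{1/2})$, the error in Eq. (13) integrates to $O(\sup aJ)$, which is negligible by Eq. (20).

At $\tau=\tau_*$ we have $A_\tau=\chi(h/M)$. At $\tau=0$ we have $Kp_1=u$ and $Kp_2=z+O(K^{-1/2})$. Letting $K\to\infty$, then $\varepsilon\to0$, and then $M\to\infty$ gives $S\to\mathbb E\,e^{-iuh-izZ}$. Reflection preserves $h$ and reverses $Z$, so this is Eq. (7).

It remains to establish the properties of $\Phi$. Fix all the Poisson variables except the polar angle of the nearest point, which is uniformly distributed. Then $Z$ is a real-analytic function of that angle. It is not constant, because the second-nearest point produces a complex branch point that lies closer to the real axis than those of all other points. Hence $Z$ has a probability density, and $\Phi(z)\to0$ by the Riemann-Lebesgue lemma. Together with $\Phi(0)=1$ and continuity, this gives Eq. (9).

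For small $z$, delete the points with $y<z^{1/3}$. This changes $\Phi$ by $O(z^{2/3})$. Equation (18) gives

$$I(\mathbf y)\equiv\int_{y'>z^{1/3}}\min(1,z|\zeta|)\,d^2y'\lesssim\frac{z^{2/3}}{y^2(1+y)} .$$

Write $e^{izZ}=\prod_n(1+x_n)$, with one factor of unit modulus for each pair. The product differs from $1+\sum_nx_n$ by at most $\sum_{n<n'}|x_nx_{n'}|$. The mean of this error is $\lesssim(\int I)^2+\int I^2=O(z^{2/3})$, where the integrals run over $y>z^{1/3}$. Since $\zeta$ is homogeneous of degree $-6$,

$$1-\Phi=\frac\pi3z^{2/3}\int_0^{1/z}\frac{\psi(\lambda)}{\lambda^{5/3}}\,d\lambda+O(z^{2/3}),\qquad \psi(\lambda)=\int_{y>1}\big[1-\cos\lambda\zeta(\mathbf e,\mathbf y)\big]d^2y ,$$

where $\mathbf e$ is a unit vector. Equation (18) shows that $\psi\lesssim\lambda$. At large $y$ we have $\zeta(\mathbf e,\mathbf y)=-\frac92y^{-3}\sin2\vartheta+O(y^{-4})$, with $\vartheta$ the angle from $\mathbf e$. Rescaling $\mathbf y$ by $\lambda^{1/3}$ and using dominated convergence gives

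$$\lim_{\lambda\to\infty}\frac{\psi(\lambda)}{\lambda^{2/3}}=\int\Big[1-\cos\frac{9\sin2\vartheta}{2y^3}\Big]d^2y=\tfrac32\sqrt\pi\,\big(\tfrac92\big)^{2/3}\Gamma(\tfrac56).$$

This proves Eq. (8).

These results constrain the interpretation of the experiment. Suppose that the kernel of Ref. [2] is $(2-\nu)/\nu$ times a fixed integrable function with nonzero integral. Then $P$ changes by an amount of order one at $t\sim(2-\nu)^{-1}$. Equation (3) allows only a change of order $(2-\nu)^{1/6}$ at that time. The Hamiltonian (1) therefore produces neither a width nor a shift of the line that is linear in $2-\nu$. This supports the assignment, in Ref. [2], of the low-field data to background processes. If one assumes that such a background simply multiplies the signal by an exponential with rate proportional to $2-\nu$, it must dominate near $\nu=2$. Memory effects can then emerge only as $2-\nu$ grows, which is the observed order. The factor $2-\nu$ does reappear in Eq. (6), but it multiplies $t^{2/3}$, corresponding to a kernel with a $t^{-4/3}$ tail.

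The mechanisms behind (III) have well-known counterparts elsewhere. The exponent $2/3$ is that of Holtsmark broadening by static $r^{-3}$ perturbers in a plane [12]. The decay of an echo through slow changes of the local frequency is spectral diffusion [13]. The statistics of the rate of change of a random field go back to Chandrasekhar and von Neumann, and have been studied for point vortices [14]. Those treatments start from classical or prescribed perturbers. Here the limit is derived from the interacting quantum dynamics, in the thermodynamic limit.

Our results have limits. The full curves require large $K$, and the envelope widths of the narrow wells in Ref. [2] give a small $K$, so we make no fit to those data. At small $K$ we have bounded the echo time only from below. At $T=0$ we have not shown that Eq. (3) is attained.

In conclusion, Coulomb interactions within the LLL leave interband coherence intact for times of order $(2-\nu)^{-3/2}$ at any temperature. At nonzero temperature the polarization decays on exactly this scale for every $K\neq0$. At high field the polarization and the FWM signal follow the universal non-Markovian laws (6)–(8), which are set by the positions and drift of the empty states.
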